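\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Catalan volumes for flow polytopes with several sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corteel, Kim and M\'esz\'aros proved that the flow polytope of the complete graph $K_{n+1}$ with netflow $(1,1,0,\ldots,0,-2)$ has normalized volume $2^{\binom n2-1}\prod_{i=1}^{n-2}\Cat(i)$. We extend this result to any number $k$ of sources, with arbitrary supplies $a_1,\ldots,a_k$. In the exact formula each Catalan number becomes an explicit differential operator, and for fixed $k$ the formula can be evaluated in polynomial time. As $n\to\infty$ the Catalan numbers themselves return: the volume is asymptotic to a positive constant times $(a_1+\cdots+a_k)^{\binom n2}\prod_{i=1}^{n-2}\Cat(i)$. We also prove bounds that are uniform in $k$, and two new product formulas.
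\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Products of consecutive Catalan numbers appear in the volumes of flow polytopes of the complete graph with one source and with two equal sources. What happens with more sources, or with unequal ones? We show that the Catalan product governs all of these polytopes, both exactly and asymptotically.

The \textbf{flow polytope} $\F_H(\bb)$ of a graph $H$, with edges directed toward the larger endpoint, is the set of nonnegative edge weightings in which outflow minus inflow equals $b_i$ at each vertex $i$. We write $\vol$ for \textbf{normalized volume}; see Section~\ref{sec:def}. For $n\ge2$, $1\le k\le n$ and $\ba=(a_1,\ldots,a_k)$, put $|\ba|=a_1+\cdots+a_k$ and
\[
V_n(\ba)=\vol\F_{K_{n+1}}(a_1,\ldots,a_k,0,\ldots,0,-|\ba|).
\]
Throughout the paper $1^k$ is the vector of $k$ ones, $\Cat(i)=\frac1{i+1}\binom{2i}i$, and
\[
N=\binom n2,\qquad P_n=\prod_{i=1}^{n-2}\Cat(i).
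\]

The case of one source is the \textbf{Chan--Robbins--Yuen polytope} \cite{CRY}. Zeilberger \cite{Z} proved that $V_n(1)=P_n$, and Shyntas \cite{Sh} recently gave a combinatorial proof. The main theorem of Corteel, Kim and M\'esz\'aros \cite[Theorem 1.1]{CKM} is
\begin{equation}\label{eq:CKM}
V_n(1,1)=2^{N-1}P_n .
\end{equation}
At the other extreme is the \textbf{Tesler polytope}, for which M\'esz\'aros, Morales and Rhoades \cite{MMR} found
\[
V_n(1^n)=V_n(1^{n-1})=T_n,\qquad T_n:=\frac{N!\,2^N}{\prod_{i=1}^n i!}.
\]
A divisibility property of Baldoni and Vergne \cite{BV1,BV2} then gives $V_n(1^{n-2})=\frac{n-2}{n+1}T_n$.

Later work refined the one-source formula \cite{MS} and treated several sources on sparser graphs \cite{Ben,Yip}. For general netflows on $K_{n+1}$ one has the Lidskii formula \cite{BV2,MM}, which expresses the volume through Kostant partition functions on $n$ vertices. These can be bounded by capacity methods \cite{LM,LY} and computed by the recurrence of Lewis and Morales \cite{LeM}, whose states are integer partitions. We are not aware of an earlier polynomial-time formula, or of an asymptotic formula, for $V_n(1,2)$ or $V_n(1,1,1)$.

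Our first result needs some operators on polynomials in $x_1,\ldots,x_k$. Let $\theta_i=x_i\,\partial/\partial x_i$ and $D_{r,q}=\sum_{i=1}^k x_i^r(q+\theta_i)$. The $j$th \textbf{Catalan operator} is
\begin{equation}\label{eq:Cj}
\C_j=\sum_{0=p_0<p_1<\cdots<p_s=j}(-1)^{j-s}\,
\frac{D_{p_1-p_0,\,p_1}}{\binom{j+1-p_0}2}\,
\frac{D_{p_2-p_1,\,p_2}}{\binom{j+1-p_1}2}\cdots
\frac{D_{p_s-p_{s-1},\,p_s}}{\binom{j+1-p_{s-1}}2}.
\end{equation}
Thus $\C_1=D_{1,1}$ and $\C_2=\frac13(D_{1,1}D_{1,2}-D_{2,2})$. In one variable, $\C_j$ sends $x^{\binom j2}$ to $\Cat(j)\,x^{\binom{j+1}2}$.

\begin{thm}\label{thm:exact}
For $1\le k\le n$ and $\ba\in\R_{\ge0}^k$,
\[
V_n(\ba)=\sum_{|\alpha|=N}\binom{N}{\alpha_1,\ldots,\alpha_k}\,\ba^\alpha\,
[x^\alpha]\,\frac{x_1^{n-1}\cdots x_k^{n-k}\cdot\C_{n-k-1}\cdots\C_2\,\C_1(1)}{\prod_{1\le i<j\le k}(1-x_i/x_j)} .
\]
Here the denominator is expanded in powers of $x_i/x_j$, and an empty product of operators is the identity. All coefficients of this polynomial in $\ba$ can be computed with $n^{O(k)}$ arithmetic operations.
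\end{thm}

The second result says that the shape of \eqref{eq:CKM} persists asymptotically for every netflow. Negative entries are allowed.

\begin{thm}\label{thm:limit}
Let $\ba\in\R^k$ have positive partial sums $a_1+\cdots+a_h$ for $1\le h\le k$. There is a constant $c(\ba)>0$ such that
\[
V_n(\ba)\sim c(\ba)\,|\ba|^{\binom n2}\prod_{i=1}^{n-2}\Cat(i)\qquad(n\to\infty).
\]
Append zeros to $\ba$ if necessary so that $k\ge3$. Then
\begin{equation}\label{eq:c}
c(\ba)=\frac{\E\,\vol\F_{K_k}(\ba/|\ba|-Y)}{\E\,\vol\F_{K_k}(\be_1-Y)} ,
\end{equation}
where $Y$ is a random point of the standard simplex in $\R^k$. The law of $Y$ depends only on $k$, and its moments are rational numbers given by the recurrence \eqref{eq:psi0}--\eqref{eq:psip}.
\end{thm}

The third result covers the whole range from the Chan--Robbins--Yuen polytope to the Tesler polytope. It determines the logarithm of the correction factor up to absolute constants for $k\ge3$.

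\begin{thm}\label{thm:bounds}
For all $1\le k\le n$,
\[
e^{-10k^2}\le\frac{V_n(1^k)}{k^{\binom n2}\prod_{i=1}^{n-2}\Cat(i)}\le2^{-\binom{k-1}2}.
\]
\end{thm}

Finally, there are two new product formulas. Let $H_{n,k}$ be $K_{n+1}$ with the edges $(i,j)$, $i+2\le j\le k$, removed. For $k\le2$ no edge is removed.

\begin{thm}\label{thm:prod}
\textup{(a)} For $1\le k\le n$ and $d=\binom n2-\binom{k-1}2$,
\[
\vol\F_{H_{n,k}}(1^k,0,\ldots,0,-k)=k^{d-1}\prod_{j=1}^{n-k}\frac{(2j+2k-4)!}{j!\,(j+2k-3)!}.
\]
\textup{(b)} For $n\ge4$,
\[
V_n(1^{n-3})=\frac{(n-3)^2(2n-5)}{2n(n+1)(n+2)}\cdot\frac{\binom n2!\,2^{\binom n2}}{\prod_{i=1}^n i!}.
\]
\end{thm}

Equation \eqref{eq:CKM} is the case $\ba=(1,1)$ of Theorem~\ref{thm:exact} and the case $k=2$ of Theorem~\ref{thm:prod}(a). With part (b), product formulas for $V_n(1^k)$ are known whenever $k\le2$ or $k\ge n-3$. In the first remaining case,
\[
V_7(1,1,1)=2^{13}\cdot3^2\cdot5\cdot7\cdot17\cdot19\cdot5437 ,
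\]
and $5437$ is prime (Example~\ref{ex:three}). So one should not expect a product of small factors in place of Theorem~\ref{thm:exact}. We do not have a closed form for $c(\ba)$ in general, and the constants in Theorem~\ref{thm:bounds} are not optimized.

Our main tool is Aomoto's method \cite{A} of integrating by parts against elementary symmetric functions. Baldoni-Silva and Vergne \cite{BV1} applied it to the Morris identity, and related recurrences appear in \cite{MS,Sh,XZ}. Forrester and Rains \cite{FR} used the method for Selberg integrals with one extra variable. Here we run it with one variable for each source, and expand the result both at $x=0$ and at $x=1^k$. The sum \eqref{eq:Cj} has the same shape as the Benoit--Saint-Aubin formula for Virasoro singular vectors \cite{BSA}, although we do not use this. A cyclic action like the one in Theorem~\ref{thm:prod}(a) was used by Yip \cite{Yip} for $k$-caracol graphs.

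Section~\ref{sec:def} contains definitions and a lemma that separates the sources from the rest of the graph. Sections~\ref{sec:exact}, \ref{sec:limit}, \ref{sec:bounds} and \ref{sec:prod} prove Theorems~\ref{thm:exact}, \ref{thm:limit}, \ref{thm:bounds} and \ref{thm:prod}, respectively.

\section{Flow polytopes and Kostant partition functions}\label{sec:def}

Let $H$ be a connected graph on $[m]$ and let $\bb\in\R^m$ satisfy $|\bb|=0$. A point of $\F_H(\bb)$ is determined by its values on the $d=|E(H)|-m+1$ edges outside a spanning tree. Let $v_H(\bb)$ be the $d$-dimensional Lebesgue measure of $\F_H(\bb)$ in these coordinates. A different tree gives a unimodular change of coordinates, so $v_H$ does not depend on the tree. We set $\vol\F_H(\bb)=d!\,v_H(\bb)$. In particular, the volume is zero when the dimension is less than $d$.

Write $v_m=v_{K_m}$. If the tree is the path $1,2,\ldots,m$, then $\F_{K_m}(\bb)$ is the set of nonnegative $(f_{ij})_{j\ge i+2}$ with
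\begin{equation}\label{eq:cuts}
\sum_{i\le h<j}f_{ij}\le b_1+\cdots+b_h\qquad(1\le h<m).
\end{equation}
Hence $v_m$ is homogeneous of degree $\binom{m-1}2$ and nondecreasing in the partial sums in \eqref{eq:cuts}. It is positive when these sums are all positive. For $m\ge3$ each left side of \eqref{eq:cuts} is a nonzero linear form, so $v_m$ is continuous. Reversing all edges gives $v_m(b_1,\ldots,b_m)=v_m(-b_m,\ldots,-b_1)$.

The \textbf{Kostant partition function} $\mathsf K_H(\bb)$ is the number of integer points of $\F_H(\bb)$. Equivalently, it is $[x^{\bb}]\prod_{(i,j)\in E(H)}(1-x_i/x_j)^{-1}$.

\begin{thm}[Lidskii formula {\cite[Theorem 38]{BV2}}, see also \cite{MM}]\label{thm:lid}
Let $H$ be a graph on $[n+1]$ in which each $i\le n$ has outdegree $t_i+1\ge1$. Let $H'$ be its restriction to $[n]$. For $\ba\in\R^n_{\ge0}$,
\[
v_H(\ba,-|\ba|)=\sum_{|\alpha|=|E(H)|-n}\frac{\ba^\alpha}{\alpha!}\,\mathsf K_{H'}(\alpha-t).
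\]
\end{thm}

From now on $\ell=n-k$ and $M=\binom\ell2$. Define
\begin{equation}\label{eq:G}
G_\ell(x)=\sum_\gamma g_\gamma x^\gamma
=[w_1^{\ell-1}w_2^{\ell-2}\cdots w_\ell^0]\prod_{i=1}^k\prod_{j=1}^\ell\frac1{1-x_iw_j}\prod_{j<j'}\frac1{1-w_{j'}/w_j}.
\end{equation}
This is a nonzero symmetric polynomial in $x_1,\ldots,x_k$. It is homogeneous of degree $M$ and has nonnegative coefficients, and $G_0=G_1=1$. Put
\[
\mu(\by)=\sum_\gamma g_\gamma\prod_{i=1}^k\frac{y_i^{\ell+\gamma_i}}{(\ell+\gamma_i)!}.
\]

\begin{lem}\label{lem:split}
Let $L$ be a graph on $[k]$ containing the path $1,\ldots,k$. Let $H$ be obtained from $K_{n+1}$ by replacing the complete graph on $[k]$ with $L$. For $\ba\in\R^k$ with $|\ba|>0$,
\[
v_H(\ba,0,\ldots,0,-|\ba|)=\int_{\by\ge0,\ |\by|=|\ba|}v_L(\ba-\by)\,\mu(\by)\,dy_1\cdots dy_{k-1}.
\]
\end{lem}

\begin{proof}
Let $H_0$ be $K_{n+1}$ without the edges inside $[k]$. Given a flow on $H$, let $y_i$ be the amount leaving $i\le k$ along $H_0$. The flows with a given $\by$ form the product
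\[
\F_L(\ba-\by)\times\F_{H_0}(\by,0,\ldots,0,-|\ba|).
\]
Use the spanning tree of $H$ made of the path $1,\ldots,k$ and the edges $(j,n+1)$ for $k\le j\le n$. Replacing the coordinates $f_{i,n+1}$, $i<k$, by $y_i$ is unimodular. The other coordinates are those of $L$ relative to the path, and those of $H_0$ relative to the star at $n+1$. By Fubini's theorem it remains to show that $v_{H_0}(\by,0,\ldots,0,-|\by|)=\mu(\by)$.

Apply Theorem~\ref{thm:lid} to $H_0$, where $t_i=\ell$ for $i\le k$ and $t_{k+j}=\ell-j$. Only terms with $\alpha_{k+1}=\cdots=\alpha_n=0$ survive. Setting $x_{k+j}=1/w_j$ in the generating function of $\mathsf K_{H_0'}$ shows that $\mathsf K_{H_0'}(\alpha-t)=g_\gamma$ with $\gamma_i=\alpha_i-\ell$.
\end{proof}

The Dirichlet integral gives
\begin{equation}\label{eq:mass}
\int_{\by\ge0,\ |\by|=s}\mu(\by)\,dy_1\cdots dy_{k-1}=G_\ell(1^k)\,\frac{s^{M+k\ell+k-1}}{(M+k\ell+k-1)!}.
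\end{equation}
Let $Y_{n,k}$ be the random point of the simplex $\{\by\ge0,\ |\by|=1\}$ whose density is proportional to $\mu$. Since $G_\ell$ is symmetric, $Y_{n,k}$ is \textbf{exchangeable}: its law is invariant under permutations of the coordinates. Take $L=K_k$ in Lemma~\ref{lem:split} and use $V_n(\be_1)=P_n$. We get
\begin{equation}\label{eq:ratio}
\frac{V_n(\ba)}{P_n}=\frac{\E\,v_k(\ba-Y_{n,k})}{\E\,v_k(\be_1-Y_{n,k})}\qquad\text{when }|\ba|=1 .
\end{equation}

\section{Catalan operators}\label{sec:exact}

This section proves Theorem~\ref{thm:exact}. It depends on the first of the next two lemmas. The second is the Morris identity in the special case we need, and we include its short proof.

\begin{lem}\label{lem:op}
For $\ell\ge2$ we have $G_\ell=\C_{\ell-1}G_{\ell-1}$. More precisely, set $\Psi_{\ell-1}=G_{\ell-1}$ and
\begin{equation}\label{eq:rec}
\binom{\ell-p}2\Psi_p=\sum_{q=p+1}^{\ell-1}(-1)^{q-p-1}D_{q-p,\,q}\Psi_q\qquad(p=\ell-2,\ldots,0).
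\end{equation}
Then $\Psi_0=G_\ell$.
\end{lem}

\begin{lem}\label{lem:ones}
$\displaystyle G_\ell(1^k)=\prod_{j=1}^{\ell}\frac{(2j+2k-4)!}{j!\,(j+2k-3)!}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Theorem~\ref{thm:lid} to $K_{n+1}$, with $t=(n-1,\ldots,0)$. Only terms with $\alpha_{k+1}=\cdots=\alpha_n=0$ survive. Setting $x_{k+j}=1/w_j$ and using \eqref{eq:G}, we find
\begin{equation}\label{eq:coef}
\mathsf K_{K_n}(\alpha-t)=[x_1^{\alpha_1}\cdots x_k^{\alpha_k}]\,\frac{x_1^{n-1}\cdots x_k^{n-k}\,G_\ell(x)}{\prod_{1\le i<j\le k}(1-x_i/x_j)}.
\end{equation}
The formula now follows from Lemma~\ref{lem:op}.

To compute $G_\ell$ from \eqref{eq:rec} we need $O(n^2)$ polynomials, each with at most $(N+1)^k$ coefficients. Each coefficient costs $O(kn)$ operations. The product $\prod(1-x_i/x_j)^{-1}$ is a power series in the $k-1$ ratios $x_i/x_{i+1}$, and \eqref{eq:coef} involves only exponents at most $N$ in each ratio. Hence the total cost is $n^{O(k)}$.
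\end{proof}

\begin{example}
For $k=2$, Theorem~\ref{thm:exact} reads
\[
V_n(a_1,a_2)=\sum_{j=0}^M g_{(M-j,j)}\sum_{r=0}^{\ell+j}\binom Nr a_1^{N-r}a_2^r .
\]
For $\ell=2,3,4$, the coefficients $g_{(M-j,j)}$ are
\[
(1,1),\qquad(2,3,3,2),\qquad(10,20,26,28,26,20,10).
\]
Take $a_1=a_2=1$. Since $N=M+2\ell+1$, the inner sums for $j$ and $M-j$ add up to $2^N$. Thus $V_n(1,1)=2^{N-1}G_{n-2}(1,1)$, which is \eqref{eq:CKM} by Lemma~\ref{lem:ones}.
\end{example}

\subsection{Integration by parts}

Fix an integer $\nu\ge0$ and put
\[
\omega(w)=(1+w)^\nu\prod_{i=1}^k\frac1{1-x_iw},\qquad
W=\prod_{j=1}^\ell\frac{\omega(w_j)}{w_j}\prod_{j<j'}\frac1{w_j-w_{j'}} .
\]
Let $\langle F\rangle$ be $(2\pi\sqrt{-1})^{-\ell}$ times the integral of $FW\,dw_1\cdots dw_\ell$ over circles $|w_j|=\rho_j$. The radii $\rho_1>\cdots>\rho_\ell>0$ are chosen so that $\rho_1|x_i|<1$ for all $i$. When $\nu=0$, \eqref{eq:G} says that $\langle1\rangle=G_\ell(x)$.

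Let $e_p$ be the $p$th elementary symmetric polynomial in $w_1,\ldots,w_\ell$, and let $e_p^{(j)}$ be the same polynomial with $w_j$ omitted. Define
\[
u_{ij}=\frac{x_iw_j}{1-x_iw_j},\qquad
\Psi_p=\langle e_p\rangle,\qquad
\Psi_p^{(i)}=\Big\langle\sum_{j=1}^\ell u_{ij}\,e_p^{(j)}\Big\rangle .
\]

\begin{lem}\label{lem:ibp}
For every $\nu$ and every $p\ge0$, we have $\theta_i\Psi_0=\Psi_0^{(i)}$ and
\begin{equation}\label{eq:aux}
\Psi_p^{(i)}=x_i\big((p+1+\theta_i)\Psi_{p+1}-\Psi_{p+1}^{(i)}\big)
=\sum_{r\ge1}(-1)^{r-1}x_i^r(p+r+\theta_i)\Psi_{p+r}.
\end{equation}
Let $0\le p<\ell$. If $\nu=0$, then
\begin{equation}\label{eq:ibp0}
\binom{\ell-p}2\Psi_p=\sum_{i=1}^k\Psi_p^{(i)} .
\end{equation}
If $\nu=n-2$, then
\begin{equation}\label{eq:ibp1}
\Big((p+1)\big(k+\tfrac p2\big)+\sum_{i=1}^k\theta_i\Big)\Psi_{p+1}
=\binom{\ell-p}2\Psi_p+\sum_{i=1}^k\big(\Psi_{p+1}^{(i)}-\Psi_p^{(i)}\big).
\end{equation}
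\end{lem}

\begin{proof}
We have $\theta_iW=\sum_ju_{ij}W$, so $\theta_i\Psi_0=\Psi_0^{(i)}$. Since $e_{p+1}=e_{p+1}^{(j)}+w_je_p^{(j)}$, we also get
\begin{equation}\label{eq:xi}
\Big\langle\sum_ju_{ij}w_je_p^{(j)}\Big\rangle=\theta_i\Psi_{p+1}-\Psi_{p+1}^{(i)} .
\end{equation}
Now use $u_{ij}=x_iw_j(1+u_{ij})$ and $\sum_jw_je_p^{(j)}=(p+1)e_{p+1}$. Together with \eqref{eq:xi}, these give the first equality in \eqref{eq:aux}. The second follows by iteration, because $\Psi_p$ and $\Psi_p^{(i)}$ vanish for $p>\ell$.

For a polynomial $\varphi$, the integral of $\sum_j\partial_{w_j}\big(w_j\varphi(w_j)e_p^{(j)}W\big)$ is zero. Expanding the derivatives gives
\begin{equation}\label{eq:SD}
\Big\langle\sum_je_p^{(j)}w_j\frac{(\varphi\omega)'(w_j)}{\omega(w_j)}\Big\rangle
=\Big\langle\sum_{j<j'}\frac{w_j\varphi(w_j)e_p^{(j)}-w_{j'}\varphi(w_{j'})e_p^{(j')}}{w_j-w_{j'}}\Big\rangle .
\end{equation}
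For a pair $j<j'$, let $A$ and $B$ denote $e_p$ and $e_{p-1}$ in the other $\ell-2$ variables. Then $e_p^{(j)}=A+w_{j'}B$ and $e_p^{(j')}=A+w_jB$. The quotient on the right of \eqref{eq:SD} is therefore $A$ when $\varphi=1$, and $(w_j+w_{j'})A+w_jw_{j'}B$ when $\varphi=w$. Summed over all pairs, these two expressions give respectively
\[
\binom{\ell-p}2e_p\qquad\text{and}\qquad
\Big((p+1)(\ell-p-1)+\binom{p+1}2\Big)e_{p+1}=(p+1)\big(\ell-1-\tfrac p2\big)e_{p+1}.
\]

Take $\nu=0$ and $\varphi=1$. The left side of \eqref{eq:SD} is $\sum_i\Psi_p^{(i)}$, which proves \eqref{eq:ibp0}.

Take $\nu=n-2$ and $\varphi=1+w$. Then
\[
w_j\frac{(\varphi\omega)'(w_j)}{\omega(w_j)}=(n-1)w_j+(1+w_j)\sum_iu_{ij}.
\]
By \eqref{eq:xi}, the left side of \eqref{eq:SD} equals
\[
(n-1)(p+1)\Psi_{p+1}+\sum_i\big(\Psi_p^{(i)}+\theta_i\Psi_{p+1}-\Psi_{p+1}^{(i)}\big).
\]
Since $n-1-(\ell-1-p/2)=k+p/2$, this proves \eqref{eq:ibp1}.
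\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:op} and \ref{lem:ones}}

Let $\nu=0$. Then $\Psi_p$ is a homogeneous polynomial of degree $M-p$, and $\Psi_0=G_\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:op}]
Integrate over $w_\ell$ first. The only possible pole inside its circle is $w_\ell=0$. The function $e_\ell W$ has no pole there, so $\Psi_\ell=0$. For $e_{\ell-1}W$, the value $w_1\cdots w_{\ell-1}$ of $e_{\ell-1}$ at $w_\ell=0$ cancels the factors $(w_j-w_\ell)^{-1}$. The residue is thus the weight $W$ in $\ell-1$ variables, and $\Psi_{\ell-1}=G_{\ell-1}$.

Substituting \eqref{eq:aux} into \eqref{eq:ibp0} gives \eqref{eq:rec}. Unrolling \eqref{eq:rec} gives the sum \eqref{eq:Cj} with $j=\ell-1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ones}]
Let $0\le p\le\ell-2$. Sum the first equality in \eqref{eq:aux} over $i$ at $x=1^k$, and apply \eqref{eq:ibp0} to both sides. This gives
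\begin{align*}
\binom{\ell-p}2\Psi_p(1^k)&=\Big(k(p+1)+M-p-1-\binom{\ell-p-1}2\Big)\Psi_{p+1}(1^k)\\
&=\tfrac12(p+1)(2\ell+2k-4-p)\,\Psi_{p+1}(1^k).
\end{align*}
Multiplying over $p$ yields
\[
G_\ell(1^k)=\frac{(2\ell+2k-4)!}{\ell!\,(\ell+2k-3)!}\,G_{\ell-1}(1^k)\qquad(\ell\ge2).
\]
The factor for $j=1$ in the statement equals $1=G_1$.
\end{proof}

For $k=1$ the last ratio is $\Cat(\ell-1)$. This confirms the one-variable action of $\C_j$ stated in the introduction.

\section{The limit of many vertices}\label{sec:limit}

We now prove Theorem~\ref{thm:limit}. Fix $k$ and let $n\to\infty$. Consider the following recurrence for numbers $\psi_p(\gamma)$, where $p\ge0$ and $\gamma\in\mathbb Z_{\ge0}^k$. Start with $\psi_0(0)=1$, and impose
\begin{equation}\label{eq:psi0}
\psi_0(\gamma)=\sum_{r=1}^{\gamma_i}(-1)^{r-1}\psi_r(\gamma-r\be_i)\qquad\text{whenever }\gamma_i>0,
\end{equation}
\begin{multline}\label{eq:psip}
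\Big((p+1)\big(k+\tfrac p2\big)+|\gamma|\Big)\psi_{p+1}(\gamma)\\
=\psi_p(\gamma)+\sum_{i=1}^k(p+1+\gamma_i)\sum_{r=1}^{\gamma_i}(-1)^{r-1}\psi_{p+1+r}(\gamma-r\be_i).
\end{multline}
By induction on $|\gamma|$ and then on $p$, there is at most one solution, and it is rational. Existence is part of the first lemma below.

\begin{lem}\label{lem:taylor}
The recurrence has a solution, and for every $\gamma$,
\[
\lim_{n\to\infty}\frac{[x^\gamma]\,G_\ell(1+x_1,\ldots,1+x_k)}{M^{|\gamma|}\,G_\ell(1^k)}=\psi_0(\gamma).
\]
\end{lem}

\begin{lem}\label{lem:law}
As $n\to\infty$, $Y_{n,k}$ converges in law to an exchangeable random point $Y$ of the simplex with $\E\,Y^\gamma=\gamma!\,\psi_0(\gamma)$ for all $\gamma$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We may assume $k\ge3$ and, by homogeneity, $|\ba|=1$. The function $v_k$ is continuous, so by Lemma~\ref{lem:law} the numerator and the denominator of \eqref{eq:ratio} converge.

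By exchangeability, $Y_k\ge1/k$ with probability at least $1/k$. On this event the first $k-1$ partial sums of $\be_1-Y$ are at least $1/k$. Hence $\E\,v_k(\be_1-Y)>0$, and the ratio converges to \eqref{eq:c}.

It remains to show $c(\ba)>0$. Let $\varepsilon\le1$ be the smallest partial sum of $\ba$, and choose an integer $k'\ge k/\varepsilon$. After padding with zeros, each partial sum of $\ba$ is at least the corresponding partial sum of $\frac1{k'}1^{k'}$. Theorem~\ref{thm:bounds}, whose proof does not use this section, now gives $V_n(\ba)/P_n\ge e^{-10k'^2}$ for all $n\ge k'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:taylor}}

Write $G_\ell(1+x_1,\ldots,1+x_k)$ as the integral $\langle1\rangle$ with $\nu=0$, in variables $z_j$ on small circles. Substitute $z_j=w_j/(1+w_j)$. Then
\[
1-(1+x_i)z_j=\frac{1-x_iw_j}{1+w_j},\quad
z_j-z_{j'}=\frac{w_j-w_{j'}}{(1+w_j)(1+w_{j'})},\quad
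\frac{dz_j}{z_j}=\frac{dw_j}{w_j(1+w_j)} .
\]
The total power of each $1+w_j$ is $k+(\ell-1)-1=n-2$. The new contours are nested curves around $0$, which we deform to circles. Thus $G_\ell(1+x_1,\ldots,1+x_k)=\Psi_0$ with $\nu=n-2$.

Write $\Psi_p[\gamma]$ and $\Psi_p^{(i)}[\gamma]$ for the coefficients of $x^\gamma$. By \eqref{eq:aux},
\begin{equation}\label{eq:auxcoef}
\Psi_p^{(i)}[\gamma]=(p+\gamma_i)\sum_{r=1}^{\gamma_i}(-1)^{r-1}\Psi_{p+r}[\gamma-r\be_i].
\end{equation}
We claim that for all $p$ and $\gamma$ the limit
\[
\psi_p(\gamma)=\lim_{n\to\infty}\frac{\Psi_p[\gamma]}{M^{p+|\gamma|}\,\Psi_0[0]}
\]
exists, and that these limits satisfy \eqref{eq:psi0} and \eqref{eq:psip}. We use induction on $|\gamma|$ and then on $p$. The case $p=0$, $\gamma=0$ is trivial.

Every term on the right of \eqref{eq:auxcoef} has a smaller value of $|\gamma|$ and the same value of $p+|\gamma|$. By induction, $\Psi_p^{(i)}[\gamma]/(M^{p+|\gamma|}\Psi_0[0])$ therefore converges for every $p$. If $\gamma_i>0$, the identity $\gamma_i\Psi_0[\gamma]=\Psi_0^{(i)}[\gamma]$ shows that $\psi_0(\gamma)$ exists and satisfies \eqref{eq:psi0}.

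For the step from $p$ to $p+1$, take the coefficient of $x^\gamma$ in \eqref{eq:ibp1} and divide by $M^{p+1+|\gamma|}\Psi_0[0]$. The factor on the left, $(p+1)(k+p/2)+|\gamma|$, is positive and independent of $n$. On the right, $\binom{\ell-p}2/M\to1$, and the terms $\Psi_p^{(i)}[\gamma]$ contribute $O(1/M)$. So $\psi_{p+1}(\gamma)$ exists and satisfies \eqref{eq:psip}.\qed

\subsection{Proof of Lemma~\ref{lem:law}}

The formula for $\mu$ gives a way to sample $Y_{n,k}$. First choose $J\in\mathbb Z_{\ge0}^k$ with probability $g_J/G_\ell(1^k)$. Then draw a Dirichlet vector with parameters $\ell+1+J_i$.

These parameters sum to $S=M+k(\ell+1)$. Given $J$, the $i$th coordinate has mean $(\ell+1+J_i)/S$ and variance at most $1/S$. Since $\ell/M\to0$, it follows that $Y_{n,k}-J/M\to0$ in $L^2$.

Next,
\[
\E\prod_i\binom{J_i}{\gamma_i}=\frac{[x^\gamma]\,G_\ell(1+x_1,\ldots,1+x_k)}{G_\ell(1^k)} .
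\]
Because $0\le J_i\le M$, we have $M^{-\gamma_i}\binom{J_i}{\gamma_i}=(J_i/M)^{\gamma_i}/\gamma_i!+O(1/M)$. Lemma~\ref{lem:taylor} therefore gives $\E\,(J/M)^\gamma\to\gamma!\,\psi_0(\gamma)$. On the compact simplex, convergence of all moments implies convergence in law. Exchangeability passes to the limit.\qed

\medskip
For example, when $k=2$ the recurrence gives $\psi_1(0)=\frac12$, $\psi_2(0)=\frac1{10}$, $\psi_1(\be_1)=\frac7{30}$ and $\psi_0(2\be_1)=\frac2{15}$. So $Y_1$ has mean $\frac12$ and variance $\frac1{60}$.

\section{Between the Chan--Robbins--Yuen and Tesler polytopes}\label{sec:bounds}

Theorem~\ref{thm:bounds} holds for $k=1$ and $k=2$, where the ratio equals $1$ and $\frac12$. Let $k\ge3$ and $\bu=\frac1k1^k$, so that the ratio in the theorem is $V_n(\bu)/P_n$. The two lemmas below complete the proof.

\begin{lem}
$V_n(\bu)/P_n\le2^{-\binom{k-1}2}$.
\end{lem}

\begin{proof}
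Let $d=\binom{k-1}2$. By \eqref{eq:ratio}, it suffices to show that $v_k(\be_1-\by)\ge2^dv_k(\bu-\by)$ for every $\by$ in the simplex. We may assume $v_k(\bu-\by)>0$. Monotonicity and reversal give
\[
v_k(\bu-\by)\le v_k(\bu-\be_k)=v_k(\be_1-\bu).
\]
The polytope $\F_{K_k}(\be_1-\by)$ contains the Minkowski sum $\F_{K_k}(\be_1-\bu)+\F_{K_k}(\bu-\by)$. By the Brunn--Minkowski inequality,
\[
v_k(\be_1-\by)^{1/d}\ge v_k(\be_1-\bu)^{1/d}+v_k(\bu-\by)^{1/d}\ge2\,v_k(\bu-\by)^{1/d}.\qedhere
\]
\end{proof}

\begin{lem}
$V_n(\bu)/P_n\ge e^{-10k^2}$.
\end{lem}

\begin{proof}
If $2k\le n$, put $m=2k$ and $Z=Y_{n,m}$. Otherwise put $m=n+1$ and $Z=\be_m$. In both cases $4\le m\le2k$. Pad $\bu$ with zeros to length $m$. By \eqref{eq:ratio} in the first case, and by definition in the second,
\[
\frac{V_n(\bu)}{P_n}=\frac{\E\,v_m(\bu-Z)}{\E\,v_m(\be_1-Z)} .
\]
Let $d=\binom{m-1}2$. The denominator is at most $v_m(\be_1-\be_m)=P_{m-1}/d!\le4^d/d!$.

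We claim that, with probability at least $1/m!$, the $h$th partial sum of $\bu-Z$ is at least $\min(h,m-h)/m$ for all $h<m$. In the second case this partial sum is $\min(h/k,1)\ge h/m$. In the first case, exchangeability gives $Z_1\le\cdots\le Z_m$ with probability at least $1/m!$. On that event $Z_1+\cdots+Z_h\le h/m$, so the partial sum is at least $\min(2h/m,1)-h/m$. This proves the claim.

The $h$th inequality in \eqref{eq:cuts} has at most $h(m-h)\le m\min(h,m-h)$ terms. On the event in the claim, $\F_{K_m}(\bu-Z)$ therefore contains the cube $[0,m^{-2}]^d$. Hence
\[
\frac{V_n(\bu)}{P_n}\ge\frac{d!}{m!\,(4m^2)^d}\ge\frac1{m!}\Big(\frac d{4em^2}\Big)^d .
\]
Since $m\ge4$, we have $d\ge3m^2/16$, and so $d/(4em^2)\ge e^{-4.1}$. Also $d\le2k^2$ and $m!\le m^m\le e^{m^2/e}\le e^{1.5k^2}$. The right side is thus at least $e^{-9.7k^2}$.
\end{proof}

\section{Two more families with product volumes}\label{sec:prod}

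\subsection{Sources joined by a path}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(a)]
Apply Lemma~\ref{lem:split} with $L$ the path and $\ba=1^k$. Here $v_L(\bb)$ equals $1$ if all partial sums of $\bb$ are nonnegative, and $0$ otherwise.

For almost every $\by$ with $|\by|=k$, the $k$ partial sums of $1^k-\by$ are distinct. In that case exactly one cyclic shift of $1^k-\by$ has nonnegative partial sums, namely the one starting just after the minimum. Since $\mu$ is symmetric, the integral in Lemma~\ref{lem:split} is $1/k$ times the total mass of $\mu$.

Now $M+k\ell+k-1=d$. By \eqref{eq:mass}, the normalized volume is $k^{d-1}G_\ell(1^k)$, and Lemma~\ref{lem:ones} finishes the proof.
\end{proof}

\subsection{All but three vertices as sources}

We use the Morris-type identity \cite[Lemma 3.5]{MMR}, which also underlies \cite[Theorem 1.3]{CKM}. For positive integers $k$ and $b$, put
\[
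U_{k,b}=e^{z_1+\cdots+z_k}\prod_{i=1}^kz_i^{-b}\prod_{i<j}(z_i-z_j)^{-1}.
\]
Integrate over circles with $|z_1|>\cdots>|z_k|>0$, and divide by $(2\pi\sqrt{-1})^k$. With this normalization the identity states that
\begin{equation}\label{eq:Z}
Z_k(b):=\oint U_{k,b}\,dz=\prod_{i=0}^{k-1}\frac{\Gamma(3/2)}{\Gamma(1+\frac{i+1}2)\,\Gamma(b+\frac i2)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prod}(b)]
Putting $x_i=1/z_i$ in Theorem~\ref{thm:exact} gives
\[
V_n(1^k)=N!\oint G_\ell(1/z_1,\ldots,1/z_k)\,U_{k,\ell+1}\,dz .
\]
In particular $T_n=N!\,Z_n(1)$. Now take $\ell=3$. Write $\sigma_r=\sum_iz_i^{-r}$ and $I(F)=Z_k(4)^{-1}\oint F\,U_{k,4}\,dz$. Applying $\C_2\C_1$ to $1$ shows that
\[
G_3(1/z_1,\ldots,1/z_k)=\tfrac13(2\sigma_1^3+3\sigma_1\sigma_2+\sigma_3).
\]

The integral of $\sum_i\partial_{z_i}(FU_{k,4})$ vanishes, so $kI(F)=I\big(4\sigma_1F-\sum_i\partial_{z_i}F\big)$. Taking $F=1$, $F=\sigma_1$ and $F=\sigma_1^2+\sigma_2$ gives
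\[
I(\sigma_1)=\frac k4,\qquad 4I(\sigma_1^2)+I(\sigma_2)=\frac{k^2}4,\qquad 6I(G_3)=k\,I(\sigma_1^2+\sigma_2).
\]
The integral of $\sum_i\partial_{z_i}(z_i^{-1}U_{k,4})$ also vanishes. This says that
\[
I\Big(\sigma_1-5\sigma_2+\tfrac12(\sigma_1^2-\sigma_2)\Big)=0,\qquad\text{that is,}\qquad 11I(\sigma_2)-I(\sigma_1^2)=\frac k2 .
\]
Solving these equations, we obtain
\[
I(\sigma_2)=\frac{k(k+8)}{180},\qquad I(\sigma_1^2)=\frac{k(11k-2)}{180},\qquad I(G_3)=\frac{k^2(2k+1)}{180}.
\]
Cancelling common factors in \eqref{eq:Z} gives
\[
\frac{Z_k(4)}{Z_{k+3}(1)}=\frac{\Gamma(\frac{k+3}2)\Gamma(\frac{k+4}2)}{\Gamma(\frac{k+6}2)\Gamma(\frac{k+7}2)}\cdot\frac{\prod_{i=0}^5\Gamma(1+\frac i2)}{\Gamma(3/2)^3}=\frac{90}{(k+3)(k+4)(k+5)} .
\]
Therefore
\[
\frac{V_n(1^k)}{T_n}=\frac{k^2(2k+1)}{2(k+3)(k+4)(k+5)},
\]
and setting $k=n-3$ gives the result.
\end{proof}

We end with the first case that has neither $k\le2$ nor $k\ge n-3$.

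\begin{example}\label{ex:three}
Let $k=3$. By \eqref{eq:cuts}, $v_3(\bb)=\max(0,\min(b_1,-b_3))$. Consequently
\[
v_3(b_1,b_2,b_3)+v_3(b_2,b_1,b_3)=\max(0,-b_3).
\]
Since $\mu$ is symmetric, Lemma~\ref{lem:split} gives
\[
V_n(1,1,1)=\frac{N!}2\int_{\by\ge0,\ |\by|=3}\max(0,y_3-1)\,\mu(\by)\,dy_1\,dy_2 .
\]
Write $G_{n-3}(1,1,z)=\sum_jc_jz^j$. Expanding in powers of $y_3-1$ and integrating, we get
\[
V_n(1,1,1)=\frac12\sum_jc_j\sum_{r=0}^{n-3+j}(n-2+j-r)\binom Nr2^{N-r}.
\]
For $n=6$ we have $G_3(1,1,z)=10+10z+6z^2+2z^3$. The sum is $161441280$, in agreement with Theorem~\ref{thm:prod}(b). For $n=7$,
\[
G_4(1,1,z)=10\,(14+21z+20z^2+15z^3+9z^4+4z^5+z^6),
\]
and the sum is $2^{13}\cdot3^2\cdot5\cdot7\cdot17\cdot19\cdot5437$.

The same identity for $v_3$ reduces \eqref{eq:c} to $c(1,1,1)=\frac34\,\E\,|Y_3-\frac13|$.
\end{example}

\begin{thebibliography}{99}

\bibitem{A}
K.~Aomoto.
Jacobi polynomials associated with Selberg integrals.
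\emph{SIAM J. Math. Anal.}, 18:545--549, 1987.

\bibitem{BV1}
W.~Baldoni-Silva and M.~Vergne.
Residues formulae for volumes and Ehrhart polynomials of convex polytopes.
arXiv:math/0103097, 2001.

\bibitem{BV2}
W.~Baldoni and M.~Vergne.
Kostant partitions functions and flow polytopes.
\emph{Transform. Groups}, 13:447--469, 2008.

\bibitem{Ben}
C.~Benedetti, R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, P.~E. Harris, A.~Khare, A.~H. Morales, and M.~Yip.
A combinatorial model for computing volumes of flow polytopes.
arXiv:1801.07684, 2018.

\bibitem{BSA}
L.~Benoit and Y.~Saint-Aubin.
Degenerate conformal field theories and explicit expressions for some null vectors.
\emph{Phys. Lett. B}, 215:517--522, 1988.

\bibitem{CRY}
C.~S. Chan, D.~P. Robbins, and D.~S. Yuen.
On the volume of a certain polytope.
\emph{Experiment. Math.}, 9:91--99, 2000.

\bibitem{CKM}
S.~Corteel, J.~S. Kim, and K.~M\'esz\'aros.
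Flow polytopes with Catalan volumes.
arXiv:1612.00102, 2016.

\bibitem{FR}
P.~J. Forrester and E.~M. Rains.
A Fuchsian matrix differential equation for Selberg correlation integrals.
\emph{Comm. Math. Phys.}, 309:771--792, 2012.

\bibitem{LY}
J.~Leake and M.~Mohammadi Yekta.
New bounds for integer flows and Verma modules, via denormalized Lorentzian Laurent series.
arXiv:2605.15136, 2026.

\bibitem{LM}
J.~Leake and A.~H. Morales.
Capacity bounds on integral flows and the Kostant partition function.
arXiv:2406.07838, 2024.

\bibitem{LeM}
J.~B. Lewis and A.~H. Morales.
A new way to compute values of the Kostant partition function.
arXiv:2612.15223, 2026.

\bibitem{MM}
K.~M\'esz\'aros and A.~H. Morales.
Volumes and Ehrhart polynomials of flow polytopes.
\emph{Math. Z.}, 293:1369--1401, 2019.

\bibitem{MMR}
K.~M\'esz\'aros, A.~H. Morales, and B.~Rhoades.
The polytope of Tesler matrices.
\emph{Selecta Math.}, 23:425--454, 2017. arXiv:1409.8566v2.

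\bibitem{MS}
A.~H. Morales and W.~Shi.
Refinements and symmetries of the Morris identity for volumes of flow polytopes.
\emph{C. R. Math. Acad. Sci. Paris}, 359:823--851, 2021.

\bibitem{Sh}
N.~Shyntas.
A combinatorial proof of the Chan--Robbins--Yuen volume formula.
arXiv:2610.19119, 2026.

\bibitem{XZ}
G.~Xin and C.~Zhang.
A variation of the Morris constant term.
arXiv:2409.14356, 2024.

\bibitem{Yip}
M.~Yip.
A Fuss--Catalan variation of the caracol flow polytope.
arXiv:1910.10060, 2019.

\bibitem{Z}
D.~Zeilberger.
Proof of a conjecture of Chan, Robbins, and Yuen.
\emph{Electron. Trans. Numer. Anal.}, 9:147--148, 1999.

\end{thebibliography}

\end{document}
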